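\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teoA}{Theorem}
\renewcommand{\theteoA}{\Alph{teoA}}
\newtheorem{corA}[teoA]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}

\begin{document}

\title[Generic compact rank-one ECS manifolds]{A short proof of the structure theorem for generic compact rank-one ECS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derdzinski and Terek proved that a generic compact rank-one ECS manifold is covered by one of Roter's models, and is translational, geodesically complete and not locally homogeneous. They deduced that no compact rank-one ECS manifold has dimension four. We give a short proof of these results, taking from the theory of ECS manifolds only the local form of the metric. The main step, which excludes dilations, comes down to computing one determinant and inspecting the extreme eigenvalues of one operator.
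\end{abstract}
\maketitle

\section*{Introduction and main results}

An \emph{ECS manifold} is a pseudo-Riemannian manifold $(M,g)$ of dimension $n\ge4$ with $\nabla W=0$, $W\ne0$ and $\nabla R\not\equiv0$, where $W$ and $R$ are the Weyl and curvature tensors. The first examples, called \emph{models} below (Section~\ref{s:models}), are due to Roter \cite{Roter}. Derdzinski and Roter \cite{local} determined the local structure of all ECS metrics.

The vectors $v$ for which $g(v,\cdot)\wedge W(v',v'',\cdot,\cdot)$ vanishes for all $v',v''$ form a null parallel distribution $\D$, found by Olszak \cite{Olszak}. Its dimension, $1$ or $2$, is the \emph{rank} of $(M,g)$. In rank one, the bundles $\D$ and $\D^\perp/\D$ carry flat induced connections, and $(M,g)$ is \emph{translational} if $\D$ has finite holonomy. A vector $U\notin\D^\perp$ gives a self-adjoint endomorphism $X\mapsto W(U,X)U$ of a fibre of $\D^\perp/\D$. One calls $(M,g)$ \emph{generic} if the centralizer of this endomorphism in the orthogonal group is finite.

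Compact ECS manifolds of rank one exist in all dimensions $n\ge5$ \cite{DR10,new}, and there are compact ones of rank two which are incomplete and locally homogeneous \cite{clh}. We reprove the following results of Derdzinski and Terek \cite[Corollary D, Theorem E, Corollary F]{DT}. Theorems A--C of that paper are recovered in Remark~\ref{r:ABC}.

\begin{teoA}\label{t:model}
If a compact rank-one ECS manifold is generic, then its universal covering is, up to isometry, a model.
\end{teoA}

\begin{teoA}\label{t:main}
Let $(M,g)$ be a generic compact rank-one ECS manifold. Then the holonomy group of $\D$ has order at most two, $g$ is geodesically complete, and $g$ is not locally homogeneous.
\end{teoA}

\begin{corA}\label{c:four}
No compact ECS manifold of rank one has dimension four.
\end{corA}

The existing proof, surveyed in \cite{Terek}, extends over several papers. For Theorem~\ref{t:model}, \cite{DT} combines the topological results of \cite{top} with variations of geodesics adapted from \cite{DR08}. For Theorem~\ref{t:main}, one has to show that the positive holonomy group of $\D$ is neither infinite cyclic nor dense. The cyclic case is the main subject of \cite{dil}, where it is reduced by algebraic number theory to a combinatorial nonexistence theorem. The dense case is settled in \cite{DT} through an analysis of the Abelian subgroups in the isometry groups of homogeneous models.

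We replace three of these arguments.
\begin{enumerate}[(i)]
\item Theorem~\ref{t:model} is obtained from a developing map, without solving for geodesics.
\item In the cyclic case, a determinant forces a gap at the ends of the spectrum. A Galois automorphism then gives a contradiction, with no combinatorics.
\item In the dense case, we write down an unbounded continuous function on $M$. This needs neither the explicit homogeneous models nor their Abelian subgroups.
\end{enumerate}

Several other ingredients are borrowed, although all are proved here. The rescaled invariant vector fields in Section~\ref{s:A} and the continuity argument opening the dense case come from \cite{DT}. The normal form in Lemma~\ref{l:generic}, the filtration and spectrum in Section~\ref{s:B}, and the idea of showing that the exponents are symmetric come from \cite{dil}. Lemma~\ref{l:lattice} and Section~\ref{s:four} follow \cite[Theorems 5.1 and 8.1]{DR10}. Appendix~\ref{a:levels} condenses an argument of \cite{top}, which was recently extended in \cite{rr}.

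\section*{How the paper is organized}

Manifolds are connected, lattices have full rank, and eigenvalues are complex and counted with multiplicity. Sections~\ref{s:prelim} and \ref{s:generic} contain three elementary lemmas. Sections~\ref{s:models} and \ref{s:cover} describe the models and set up the notation for universal coverings. The three results are proved in Sections~\ref{s:A}--\ref{s:four}. The one fact we need about the foliation $\D^\perp$ is proved in Appendix~\ref{a:levels}.

\section{Complete lifts and lattice automorphisms}\label{s:prelim}

\begin{lem}\label{l:fibres}
Let $v$ be a smooth mapping from a manifold $N$ into a vector space $V$. Suppose that $N$ carries complete vector fields $X_e$, depending linearly on $e\in V$, with $dv(X_e)=e$. Then every fibre $v^{-1}(e)$ is nonempty and connected.
\end{lem}

Indeed, moving each $x\in N$ for unit time along $X_{e-v(x)}$ is a continuous retraction of $N$ onto $v^{-1}(e)$.

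\begin{lem}\label{l:galois}
Let an automorphism $\Pi$ of a real vector space map a lattice onto itself, and let $q>1$. Suppose that $q^{-1}$ is an eigenvalue of $\Pi$ and that, for some integer $l>0$, all eigenvalues $\lambda$ have $\lambda^l\in q^{\Z}$. Then the set $E$ of all $\log_q|\lambda|$ satisfies $E=-E$.
\end{lem}

\begin{proof}
The characteristic polynomial of $\Pi$ is monic, with integer coefficients and constant term $\pm1$. The same is then true of the minimal polynomial of $q^{-1}$, which therefore has a root of modulus greater than $1$. So the field generated by the eigenvalues has an automorphism $\tau$ with $|\tau q|=q^{\theta}$ for some $\theta<0$. Applying $\tau$ to a relation $\lambda^l=q^k$ gives $|\tau\lambda|=|\lambda|^\theta$. As $\tau$ permutes the eigenvalues, $\theta E=E$. The set $E$ is finite and contains $-1$, so $\theta=-1$.
\end{proof}

\section{Dilations of generic endomorphisms}\label{s:generic}

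Let $A\neq0$ be a traceless self-adjoint endomorphism of a pseudo-Euclidean space $(V,\langle\cdot,\cdot\rangle)$ of dimension $m\ge2$. We call $A$ \emph{generic} if the group $G_A$ of linear isometries commuting with $A$ is finite.

\begin{lem}\label{l:generic}
Let $A$ be generic, and let $CAC^{-1}=q^2A$ for some linear isometry $C$ and some positive $q\ne1$. Then $V$ has a basis $e_1,\dots,e_m$ with $Ae_j=e_{j-1}$, where $e_0=0$, such that the operators $C_a$ defined for $a>0$ by
\begin{equation}\label{e:Ca}
C_ae_j=a^{m+1-2j}e_j
\end{equation}
are isometries, satisfy $C_aAC_a^{-1}=a^2A$, and commute with all elements of $G_A$.
\end{lem}

\begin{proof}
Being conjugate to $q^2A$, the operator $A$ is nilpotent. Its kernel is a line, since linearly independent $x,y\in\ker A$ would give a nonzero element $\langle x,\cdot\rangle y-\langle y,\cdot\rangle x$ of the Lie algebra of $G_A$. So the $C$-invariant spaces $V_j=\ker A^j$, $0\le j\le m$, have dimension $j$. If $C$ acts on $V_j/V_{j-1}$ as the scalar $c_j$, then $c_{j-1}=q^2c_j$, and $\det C=\pm1$ yields $|c_j|=q^{m+1-2j}$.

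Take an eigenvector $e_m$ of $C$ for $c_m$, and put $e_j=A^{m-j}e_m$. As $e_m\notin V_{m-1}$, this is a basis, and $Ce_j=c_je_j$. Hence $\langle e_i,e_j\rangle=0$ unless $i+j=m+1$, which makes each $C_a$ an isometry. Clearly $C_aAC_a^{-1}=a^2A$. The connected group $\{C_a\}$ thus normalizes the finite group $G_A$, and so centralizes it.
\end{proof}

\section{The models and their Heisenberg groups}\label{s:models}

Let $V$ and $A$ be as at the start of Section~\ref{s:generic}, with $m=n-2$. A nonconstant smooth function $f$ on an open interval $I$ defines the \emph{model}
\begin{equation}\label{e:model}
\hM=I\times\R\times V,\qquad \widehat g=\langle (f(t)+A)v,v\rangle\,dt^2+dt\,ds+\langle dv,dv\rangle ,
\end{equation}
with coordinates $(t,s,v)$. We use the local structure theorem \cite[Theorem 4.1]{local}, see also \cite{corr}: \emph{a rank-one ECS manifold is, near each point, isometric to an open subset of some manifold \eqref{e:model}, with $f$ now allowed to be constant, and $\D$ corresponds to the span of $\partial_s$.}

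The following facts are read off from the Christoffel symbols \cite[p.~93]{Roter}. The gradient $\nabla t=2\partial_s$ is parallel, and constant vector fields tangent to $V$ are parallel modulo $\partial_s$. For $X\in V$ and $dt(U)=1$, with the appropriate sign convention,
\begin{equation}\label{e:curv}
R(U,X)U\equiv(f+A)X,\qquad W(U,X)U\equiv AX\pmod{\partial_s}.
\end{equation}
The tensor $\nabla R$ vanishes exactly where $\dot f=0$. Geodesics satisfy $t''=0$ and the linear equation $v''=(t')^2(f+A)v$, while $s''$ is a function of $t,v,t',v'$. Hence
\begin{equation}\label{e:geod}
\text{a geodesic is defined for as long as its affine component $t$ stays in $I$.}
\end{equation}

Let $\E$ be the $2m$-dimensional space of solutions $u\colon I\to V$ of $\ddot u=(f+A)u$, with the symplectic form $\Omega(u,w)=\langle\dot u,w\rangle-\langle u,\dot w\rangle$. The Heisenberg group $\HH=\R\times\E$ has the product $(r,u)(r',u')=(r+r'-\Omega(u,u'),u+u')$ and the centre $\R=\R\times\{0\}$. It acts on $\hM$ by
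\begin{equation}\label{e:H}
(r,u)(t,s,v)=\big(t,\ s+r-\langle\dot u(t),2v+u(t)\rangle,\ v+u(t)\big).
\end{equation}

\begin{lem}\label{l:rigid}
Let a mapping $(t,s,v)\mapsto(t,s',v')$ from a connected open subset of $\hM$ into $\hM$ have $dv'=dv$ on $\ker dt$. It preserves $\widehat g$ if and only if it is the restriction of an element of $\HH$, and this element is unique.
\end{lem}

\begin{proof}
Locally, $v'=v+u(t)$ for some function $u$. Define a function $r$ by $s'=s+r-\langle\dot u,2v+u\rangle$. Substitution into \eqref{e:model} shows that $\widehat g$ is preserved if and only if
\[
dr=\langle\ddot u-(f+A)u,\,2v+u\rangle\,dt .
\]
The right-hand side is closed only if its coefficient is independent of $v$. So the condition says that $\ddot u=(f+A)u$ and $r$ is constant. The solution $u$ extends uniquely to $I$, and the resulting $(r,u)\in\HH$ is locally constant, hence constant.
\end{proof}

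Next, let $t\mapsto qt+p$, with $q>0$, map $I$ onto itself, and let $C$ be a linear isometry of $V$. If
\begin{equation}\label{e:S}
CAC^{-1}=q^2A\qquad\text{and}\qquad f(t)=q^2f(qt+p),
\end{equation}
then $\sigma(t,s,v)=(qt+p,s/q,Cv)$ is an isometry of $\hM$. It acts on $\E$ by $(\sigma u)(qt+p)=Cu(t)$, with $\sigma^*\Omega=q^{-1}\Omega$. By \eqref{e:H}, conjugation by $\gamma=(r_0,u_0)\circ\sigma$ acts on $\HH$ as the linear mapping
\begin{equation}\label{e:Pi}
\Pi_\gamma(r,u)=\big(q^{-1}r-2\Omega(u_0,\sigma u),\ \sigma u\big).
\end{equation}

\begin{lem}\label{l:lattice}
Let a subgroup $\Sigma$ of $\HH$ act properly discontinuously on $\hM$. Denote by $\Lambda$ its image in $\E$, and by $\LL$ the span of $\Lambda$.
\begin{enumerate}[\normalfont(a)]
\item If $\Sigma\cap\R=0$, then $\Omega$ vanishes on $\LL$, and $\Sigma$ is a lattice in its span $\ZZ\subseteq\R\times\LL$.
\item Suppose that $\Sigma$ acts cocompactly on each level of $t$. Then every evaluation $\LL\ni u\mapsto u(t)\in V$ is an isomorphism. Moreover, $\ZZ=\R\times\LL$ if $\Sigma\cap\R=0$, and otherwise $\Lambda$ is a lattice in $\LL$.
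\end{enumerate}
\end{lem}

\begin{proof}
(a) The commutator of $(r,u)$ and $(r',u')$ is $(-2\Omega(u,u'),0)$. So $\Omega=0$ on $\LL$, the product in $\R\times\LL$ is vector addition, and $\Sigma$ is a discrete additive subgroup.

(b) On a level of $t$, the class of $v$ modulo $\{u(t):u\in\LL\}$ is $\Sigma$-invariant. Cocompactness thus makes the evaluation surjective.

If $\Sigma\cap\R=0$, then $\dim\LL\le m$ by (a), and the evaluation is bijective. So $\R\times\LL$ acts simply transitively on the level, and $\Sigma$ is cocompact in $\R\times\LL$.

Otherwise, $\Sigma$ contains some $(r_0,0)$ with $r_0>0$. Every $u\in\Lambda$ then has a preimage in $\Sigma$ sending $(t,0,0)$ to $(t,s,u(t))$ with $0\le s\le r_0$. By proper discontinuity, only finitely many $u\in\Lambda$ have $u(t)$ in a given bounded set. Hence $\Lambda$ is a lattice in $\LL$. The evaluation is injective, since a nonzero kernel would have infinitely many points of $\Lambda$ within a bounded distance.
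\end{proof}

\section{Deck transformations}\label{s:cover}

From now on, $M=\tM/\Gamma$ is a compact rank-one ECS manifold with universal covering $\tM$ and deck group $\Gamma$. By the local structure theorem and simple connectivity, the pullback of $\D$, also written $\D$, is spanned by the parallel gradient of a function $t$ on $\tM$. The range of $t$ is an open interval $I$. The parallel sections of $\D^\perp/\D$ form a pseudo-Euclidean space $V$ of dimension $m=n-2$.

Formula \eqref{e:curv} now defines an endomorphism $A$ of $V$, generic exactly when $M$ is, and a function $f$ on $\tM$. The latter is locally a function of $t$, and is nonconstant since $\nabla R\not\equiv0$. Each $\gamma\in\Gamma$ induces a linear isometry $C$ of $V$, and has $t\circ\gamma=qt+p$ with constants $q\ne0$ and $p$. Invariance of $R$ and $W$ gives
\begin{equation}\label{e:equiv}
CAC^{-1}=q^2A,\qquad f\circ\gamma=q^{-2}f .
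\end{equation}
As $\gamma_*\nabla t=q^{-1}\nabla t$, the numbers $q$ form the holonomy group of $\D$ on $M$. If finite, this group lies in $\{1,-1\}$. So, in proving our results, we may replace $\Gamma$ by any subgroup of finite index. We first use this to assume that all $q$ are positive.

\begin{lem}\label{l:levels}
The levels of $t$ are connected.
\end{lem}

This is known from \cite{top}, and is proved in Appendix~\ref{a:levels}. Thus $f$ is a function on $I$, and \eqref{e:equiv} becomes \eqref{e:S}. After an affine change of $t$, there are two possibilities:
\begin{equation}\label{e:cases}
\begin{array}{rl}
\text{a)}& I=\R,\text{ all }q\text{ equal }1,\text{ and some }p\ne0;\\
\text{b)}& I=(0,\infty),\text{ all }p\text{ equal }0,\text{ and some }q\ne1 .
\end{array}
\end{equation}
Indeed, $t$ has no critical points and so cannot descend to $M$. If all $q$ equal $1$, this gives (a). Otherwise we may assume that some $\gamma$ has $q<1$ and $p=0$. Then $0\notin I$, or else $f(t)=q^{2k}f(q^kt)$ would give $f=0$ as $k\to\infty$. Since $qI=I$, we get $I=(0,\infty)$, possibly after changing the sign of $t$. Invariance of $I$ now gives (b).

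For the rest of the main text, $M$ is generic. In case (b), let $C_a$ be as in Lemma~\ref{l:generic}. In case (a), put $C_1=\mathrm{Id}$. Then $\gamma\mapsto CC_q^{-1}$ is a homomorphism into the finite group $G_A$. Passing to its kernel, we assume that
\begin{equation}\label{e:CCq}
C=C_q\quad\text{for all }\gamma\in\Gamma .
\end{equation}

\section{Proof of Theorem \ref{t:model}}\label{s:A}

Let $\hM$ be the model with the data $I,f,V,A$ of Section~\ref{s:cover}. In a chart given by the local structure theorem, an affine change of the first coordinate and the reciprocal rescaling of the second make the first coordinate equal to our $t$. We identify the third factor with $V$ by means of its constant vector fields. By \eqref{e:curv}, the chart is then an isometry $(t,s,v)$ onto an open subset of $\hM$, and $dv$ restricts to the natural projection $\D^\perp\to V$.

By Lemma~\ref{l:rigid}, two such charts differ locally by a unique element of $\HH$. As $\tM$ is simply connected, continuing one chart along paths yields a local isometry
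\[
\Phi=(t,s,v)\colon\tM\to\hM
\]
which is such a chart near every point. (This is the usual developing map \cite[Section 3.4]{Thurston}.) We show that $\Phi$ is bijective, that is, $(s,v)$ maps each level $L$ of $t$ bijectively onto $\R\times V$.

Choose a complement of $\D$ in $\D^\perp$ over $M$, and pull it back to $\tM$. For $e\in V$, let $X_e$ be its section with $dv(X_e)=e$. By \eqref{e:CCq}, $\gamma_*X_e=X_{C_qe}$. Put $\psi=1$ in case (\ref{e:cases}-a) and $\psi=t$ in case (\ref{e:cases}-b), so that $\psi\circ\gamma=q\psi$. The vector fields
\[
\psi^{-1}\nabla t\qquad\text{and}\qquad x\mapsto X_{C_{\psi(x)}e}(x),\quad e\in V,
\]
are $\Gamma$-invariant, hence complete. They are tangent to $L$, where $\psi$ is constant. So $\nabla t$ and all $X_e$ are complete on $L$.

By Lemmas~\ref{l:levels} and \ref{l:fibres}, each fibre of the submersion $v\colon L\to V$ is a nonempty connected curve. It is therefore a single orbit of the complete field $\nabla t$. Since $ds(\nabla t)=2$, the function $s$ maps it bijectively onto $\R$. This proves Theorem~\ref{t:model}.

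\medskip

We now identify $\tM$ with $\hM$. For $\gamma\in\Gamma$, let $\sigma$ be the isometry associated in Section~\ref{s:models} with its triple $(q,p,C_q)$. Lemma~\ref{l:rigid} applies to $\gamma\circ\sigma^{-1}$, so
\begin{equation}\label{e:gamma}
\gamma=(r,u)\circ\sigma\quad\text{for some }(r,u)\in\HH .
\end{equation}
Thus $\Sigma=\Gamma\cap\HH$ is the kernel of the action of $\Gamma$ on $I$. In the notation of Lemma~\ref{l:lattice}, $\Pi_\gamma\Sigma=\Sigma$, $\sigma\Lambda=\Lambda$ and $\sigma\LL=\LL$. Furthermore,
\begin{equation}\label{e:cocompact}
\text{if $\Gamma/\Sigma$ is cyclic, then $\Sigma$ acts cocompactly on each level $L$ of $t$,}
\end{equation}
because $L/\Sigma$ is then a fibre of the mapping from $M$ onto the circle $I/\Gamma$.

\begin{obs}\label{r:ABC}
In \cite{DT}, $M$ is called \emph{maximally complete} if each incomplete maximal geodesic of $\tM$ meets every leaf of $\D^\perp$. This implies completeness of the leaves. By \eqref{e:geod}, models are maximally complete, so we have proved \cite[Theorem B]{DT}.

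Theorems A and C of \cite{DT}, which we do not need, amount to the following: without genericity, $\tM$ is still a model if $M$ is compact with complete leaves, or if $M$ is maximally complete. Now $\Phi$ exists whenever the levels of $t$ are connected. If they are also complete, then $\Phi$ restricts on each to an affine covering of $\R\times V$, and so is bijective. For compact $M$, connectedness is Lemma~\ref{l:levels}. It is also clear if one geodesic meets all leaves, as $t$ is affine along it. In the remaining case $\tM$ is complete. Join two points of a level by a broken geodesic, and project its development in the initial tangent space linearly onto $\ker dt$. During the straight-line homotopy to this projection, the endpoint in $\tM$ stays in the level, and at the end the whole broken geodesic lies there. So the level is connected.
\end{obs}

\section{Proof of Theorem \ref{t:main}}\label{s:B}

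In case (\ref{e:cases}-a), $\D$ has trivial holonomy, and $g$ is complete by \eqref{e:geod}. Also, $f$ is periodic and nonconstant. So $\nabla R$ vanishes at some points but not at all, and $g$ is not locally homogeneous.

It remains to derive a contradiction from (\ref{e:cases}-b). Here $\Gamma/\Sigma$ is identified with the nontrivial group $K\subseteq(0,\infty)$ of all $q$, which is either cyclic or dense. We write $\sigma=\sigma_q$, so that $(\sigma_qu)(t)=C_qu(t/q)$. By \eqref{e:Pi}, the discrete group $\Sigma\cap\R$ is invariant under multiplication by $K$. Hence $\Sigma\cap\R=0$, and Lemma~\ref{l:lattice}(a) applies.

Fix $\gamma\in\Gamma$ with $q>1$, choosing $q$ to be a generator if $K$ is cyclic. Let $\E_j\subseteq\E$, $1\le j\le m$, be the $2j$-dimensional space of solutions with values in $\mathrm{span}(e_1,\dots,e_j)$, and let $\E_0=0$. Taking the $e_j$-component identifies $\E_j/\E_{j-1}$ with the plane of solutions of $\ddot y=fy$. On this plane $\sigma_q$ acts as $q^{m+1-2j}T$, where $(Ty)(t)=y(t/q)$. Since $T$ divides Wronskians by $q$, its eigenvalues are $q^{-1/2}\nu^{\pm1}$ for some complex $\nu$ with $|\nu|\ge1$. Thus
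\begin{equation}\label{e:spec}
\text{the eigenvalues of $\sigma_q$ on $\E_j/\E_{j-1}$ are }\ q^{m+\frac12-2j}\nu\ \text{ and }\ q^{m+\frac12-2j}\nu^{-1}.
\end{equation}

\subsection*{The cyclic case}
By \eqref{e:cocompact} and Lemma~\ref{l:lattice}, $\LL$ is Lagrangian, evaluations are injective on $\LL$, and $\Sigma$ is a lattice in $\R\times\LL$. Let $\Pi$ be the restriction of $\Pi_\gamma$ to $\R\times\LL$. Its eigenvalues are $q^{-1}$ and the eigenvalues $\lambda_1,\dots,\lambda_m$ of $\sigma_q$ on $\LL$.

List the $\lambda_i$ in the order given by the filtration $\LL\cap\E_j$. Injectivity of evaluations gives $\dim(\LL\cap\E_j)\le j$. So, by \eqref{e:spec},
\[
\lambda_i=q^{m+\frac12-2j(i)}\nu^{\pm1}\quad\text{with}\quad j(i)\ge i .
\]
As $\Pi\Sigma=\Sigma$, we have $q^{-1}\lambda_1\cdots\lambda_m=\det\Pi=\pm1$. Since $\sum_{i=1}^m(m+\frac12-2i)=-m/2$, this reads
\begin{equation}\label{e:det}
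\nu^k=\pm\, q^{1+N+m/2}\quad\text{for some integers $N\ge0$ and $k$, with $|k|\le m$.}
\end{equation}
Write $|\nu|=q^c$, where $c\ge0$. Then $kc>m/2$, so that
\[
k>0\qquad\text{and}\qquad c>1/2 .
\]
By \eqref{e:det}, all $\lambda_i^{2k}$ lie in $q^{\Z}$. Call $\log_q|\lambda|$ the \emph{exponent} of an eigenvalue $\lambda$. Lemma~\ref{l:galois} shows that the set $E$ of exponents of $\Pi$ satisfies $E=-E$.

We have $E\subseteq S\cup\{-1\}$, where $S=\{m+\frac12-2j\pm c:1\le j\le m\}$ is the set of exponents of $\sigma_q$ on $\E$. The largest element of $S$ is $b=m-\frac32+c>1$, and the smallest is $-1-b$. Every other element exceeds the smallest by at least $\min(2,2c)>1$. Therefore
\begin{equation}\label{e:gap}
\text{neither $b+1$ nor $-b$ lies in $E$.}
\end{equation}
On the other hand, $\Omega$ identifies $\E/\LL$ with the dual of $\LL$, and $\sigma_q^*\Omega=q^{-1}\Omega$. So the eigenvalues of $\sigma_q$ on $\E$ are the $\lambda_i$ and the $(q\lambda_i)^{-1}$. One of these has exponent $b$, and hence $E$ contains $b$ or $-1-b$. As $E=-E$, this contradicts \eqref{e:gap}.

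\subsection*{The dense case}
By continuity, $f(t)=a^2f(at)$ for all $a>0$, and every $\sigma_a$ acts on $\E$ preserving $\LL$. Put $\delta=\dim(\ZZ\cap\R)$. The polynomial
\[
(x-a^{-1})^\delta\det(x-\sigma_a|_\LL)
\]
depends continuously on $a$. For $a\in K$ it has integer coefficients, since by \eqref{e:Pi} it is the characteristic polynomial of an automorphism of $\ZZ$ preserving the lattice $\Sigma$. So it is independent of $a$ and, as $a=1$ shows, is a power of $x-1$. Thus $\LL$ lies in the generalized eigenspace $\mathcal N$ of our fixed $\sigma_q$ for the eigenvalue $1$.

All $\sigma_a$ preserve $\mathcal N$, and $\dim\mathcal N\le1$. Indeed, two eigenvalues in \eqref{e:spec} with the same exponent of $\nu$ are distinct, while the product of two with opposite exponents is an odd power of $q$. As $m\ge2$, it follows that $P=\{z(1):z\in\mathcal N\}$ is a proper subspace of $V$. Also,
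\begin{equation}\label{e:P}
C_t^{-1}z(t)=(\sigma_{1/t}z)(1)\in P\quad\text{for all $z\in\mathcal N$ and $t>0$.}
\end{equation}

Let $(r,u)\circ\sigma_a\in\Gamma$ act on $\E/\mathcal N$ by $w\mapsto\sigma_aw+u$. Since $\LL\subseteq\mathcal N$, this action factors through the Abelian group $K$. Our $\gamma$ has exactly one fixed point $w+\mathcal N$, because $\sigma_q-1$ is invertible on $\E/\mathcal N$. So all of $\Gamma$ fixes this point. Define a continuous surjection
\[
F\colon\hM\to V/P,\qquad F(t,s,v)=C_t^{-1}\big(v-w(t)\big)+P .
\]
An element $(r,u)\circ\sigma_a$ of $\Gamma$ sends $(t,v)$ to $(at,C_av+u(at))$. It thus changes $F$ by the class of $C_{at}^{-1}z(at)$, where $z=\sigma_aw+u-w\in\mathcal N$, and this class is zero by \eqref{e:P}. Hence $F$ descends to a mapping of the compact manifold $M$ onto a nonzero vector space. This contradiction completes the proof of Theorem~\ref{t:main}.

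\section{Dimension four: proof of Corollary \ref{c:four}}\label{s:four}

Suppose that $M$ is a compact rank-one ECS manifold with $m=2$. Endomorphisms commuting with the nonscalar operator $A$ have the form $a+bA$, and so are self-adjoint. Such an endomorphism is an isometry only if $(a+bA)^2=1$. As $A^2$ is a scalar, this forces $ab=0$ and leaves at most four solutions. Thus $M$ is generic.

By Section~\ref{s:B}, we are in case (\ref{e:cases}-a). The group $\Gamma/\Sigma$ consists of periods of the nonconstant function $f$, so it is generated by some $p>0$. The corresponding $\sigma$ acts on $\E$ by $(\sigma u)(t)=u(t-p)$. By \eqref{e:cocompact}, Lemma~\ref{l:lattice}(b) applies. Either of the invariant lattices which it provides gives $\det\sigma|_\LL=\pm1$.

Identify $V$ with $\R^2$, and let the columns of a $2\times2$ matrix $Y(t)$ form a basis of $\LL$. Then $\ddot Y=(f+A)Y$, the function $\det Y$ has no zeros, and $Y(t+p)=Y(t)B$ for a constant matrix $B$ with $\det B=\pm1$. Since $\det Y$ does not change sign, $\det B=1$. So $\dot YY^\#$ has period $p$, where $\#$ denotes the adjugate. For $2\times2$ matrices the adjugate is linear, and hence
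\[
(\dot YY^\#)^{\textstyle\cdot}=(\det Y)(f+A)+\det\dot Y .
\]
Integrating the traceless part over a period gives $\big(\int_0^p\det Y\,dt\big)A=0$. This is impossible, as $A\ne0$.

\appendix
\section{Proof of Lemma \ref{l:levels}}\label{a:levels}

We use only the part of Section~\ref{s:cover} preceding the lemma. By \emph{leaves} we mean connected components of levels of $t$. We must show that $t$ takes different values on different leaves. Since all $q$ are positive, there is a $\Gamma$-invariant, hence complete, vector field $Z$ with $dt(Z)>0$. By \eqref{e:equiv}, the form $|f|^{1/2}dt$ is $\Gamma$-invariant.

Suppose first that $f$ has no zeros. Write $|f|^{1/2}dt=d\mu$, and rescale $Z$ so that $d\mu(Z)=1$. By Lemma~\ref{l:fibres}, the levels of $\mu$ are connected, and so they are the leaves. Any orbit of $Z$ meets all of them, and $t$ increases strictly along it, as required.

Suppose now that $f$ has a zero. We begin by finding a leaf with compact image in $M$. On the set where $f\ne0$, let $h=|f|^{-1/2}$. Then $h\circ\gamma=qh$, so $\dot h=dh/dt$ is $\Gamma$-invariant. In some chart, $h$ tends to infinity at a finite value of $t$. Hence $\dot h$ is not locally constant, and its range contains an open interval.

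For continuous $\varphi$ compactly supported in that interval, consider the forms $\varphi(\dot h)|f|^{1/2}dt$, extended by zero. They constitute an infinite-dimensional space. Each is $\Gamma$-invariant and locally equals $dt$ times a continuous function of $t$, so it has a $C^1$ primitive $\mu$ on $\tM$. The periods $\gamma\mapsto\mu\circ\gamma-\mu$ depend linearly on $\varphi$ and lie in the finite-dimensional space $\mathrm{Hom}(\Gamma,\R)$. Therefore some nonconstant $\mu$ descends to $M$.

As $\mu$ is locally a function of $t$, Sard's theorem in one variable provides a nonempty regular level of $\mu$ in $M$. This level is compact. A component of its preimage in $\tM$ is a leaf $L$ of the form $\Gamma_LQ$, where $Q\subseteq L$ is compact and $\Gamma_L$ is the stabilizer of $L$. Both $t$ and $f$ are constant on $L$, and $f\neq0$ there since $d\mu\ne0$. By \eqref{e:equiv}, $\Gamma_L$ preserves $t$.

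Let $\phi_\tau$ be the local flow of $Z/dt(Z)$. It increases $t$ by $\tau$ and commutes with $\Gamma_L$. The times $\tau$ for which $\phi_\tau$ is defined on $Q$, and hence on $L$, form an open interval $J$. For $\tau\in J$, the set $L_\tau=\phi_\tau(L)=\Gamma_L\phi_\tau(Q)$ is connected and open in a level of $t$. It is also closed, as is any union of $\Gamma$-translates of a compact set. So $L_\tau$ is a leaf.

Some $x\in Q$ has forward lifetime exactly $\sup J$ under $\phi$. The whole forward $Z$-orbit of $x$ then lies in $\bigcup_{\tau\in J}L_\tau$. Its image in the compact manifold $M$ has an $\omega$-limit point, and so crosses the leaf of $\D^\perp$ through that point repeatedly. Thus $\gamma L_\alpha=L_\beta$ for some $\gamma\in\Gamma$ and some $\alpha<\beta$ in $J$.

Consider the slab $\Delta=\bigcup_{\alpha\le\tau\le\beta}L_\tau$. Since $q>0$, the top leaf of $\gamma^k\Delta$ is the bottom leaf of $\gamma^{k+1}\Delta$. So $\bigcup_{k\in\Z}\gamma^k\Delta$ is open and contains at most one leaf for each value of $t$. It is closed, being a union of $\Gamma$-translates of the compact set $\bigcup_{\alpha\le\tau\le\beta}\phi_\tau(Q)$. Hence it equals $\tM$, which proves the lemma.

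\end{document}
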